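# A short proof of the equivalence and Lipschitz theorems for positive solutions of Trudinger's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindqvist, Parviainen and Siltakoski proved that positive viscosity supersolutions of Trudinger's equation are weak supersolutions, that the two notions of positive solution coincide, and that such solutions are Lipschitz in space and ½-Hölder in time. We give a short proof of these results that treats all $1<p<\infty$ at once. The regularization has no error term, one integral estimate justifies the passage to the limit, and one doubling argument gives the Lipschitz bound.

## 1. Introduction

Let $1<p<\infty$ and let $\Xi\subset\mathbb R^{N+1}$ be open. We write $z=(x,t)$ and denote the spatial gradient by $D$. Trudinger's equation for $u>0$ is
$$\mathcal Tu:=\partial_t(u^{p-1})-\operatorname{div}(|Du|^{p-2}Du)=0 .$$

We use the definitions of [1]. A positive function $u$ with $u,Du\in L^p_{\rm loc}$ is a *weak supersolution* if $\mathcal Tu\ge0$ in the sense of distributions.

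Call a $C^2$ function $\varphi$ *admissible at* $z_0=(x_0,t_0)$ if $D\varphi(x,t)\ne0$ at all points near $z_0$ with $x\neq x_0$. A continuous $u>0$ is a *viscosity supersolution* if
$$\limsup_{z\to z_0,\ x\ne x_0}\mathcal T\varphi(z)\ge0 \tag{1}$$
whenever an admissible $\varphi$ touches $u$ locally from below at $z_0$. Requiring strict touching gives the same class (see Section 4). Subsolutions are defined symmetrically, and a solution is both a subsolution and a supersolution.

**Theorem.**

**(a)** *A positive continuous function is a viscosity supersolution if and only if it is a weak supersolution. The same holds for subsolutions. In particular, weak and viscosity solutions with $0<m\le u\le M$ coincide.*

**(b)** *Let $u$ be a weak or viscosity solution in $B_1\times(-1,0)$ with $0<m\le u\le M$, and put $K=1+\log(M/m)$. Then, in $B_{1/2}\times(-\frac12,0)$,*
$$|\log u(x,t)-\log u(x',t')|\le C(N,p)\big(K^2|x-x'|+K^{2p}|t-t'|^{1/2}\big).$$
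*Consequently $u$ extends continuously to $B_{1/2}\times(-\frac12,0]$, and there*
$$|u(x,t)-u(x',t')|\le C(N,p,m,M)\big(|x-x'|+|t-t'|^{1/2}\big).$$

Part (a) contains Theorems 2.8 and 2.9 of [1]. Part (b) is Corollary 3.2 of [1], the final form of its Theorems 3.1 and 4.1, with explicit dependence on $m$ and $M$.

### Previous work

The proof in [1] applies the inf-convolution method of Julin and Juutinen [2] to $u$ itself. The factor $u^{p-2}$ then creates an error term, which is estimated with the theorem on sums and carried through an energy lemma and a compactness lemma. The Lipschitz bound takes two rounds of the Ishii–Lions method [3]. Quantitative Hölder estimates for weak solutions are then needed to remove the modulus of continuity of $u$ from the constant. The implication from weak to viscosity rests on the comparison principle of Lindgren and Lindqvist [4].

The equivalence was extended to nonnegative solutions for $p\ge2$ in [5], using [1] as an input. Bögelein, Duzaar, Gianazza, Liao and Scheven [6] proved spatial estimates for weak solutions that are stronger than (b): Lipschitz and gradient Hölder bounds independent of $m$. They use Bernstein's method, smooth approximation, barriers and their Schauder theory. They note that this Schauder theory also gives Lipschitz continuity of positive weak solutions.

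### What is new

The contribution is the proof, which has three simplifications.

1. **There is no error term.** We regularize $\log u$, whose equation is invariant under adding constants. This removes Lemmas 2.2–2.4 of [1], including its key lemma. The logarithmic substitution for this equation appears in Bhattacharya and Marazzi [7]. Xue and Zhang [8] recently used inf-convolutions of $\log u$ for the fractional equation.
2. **There is no separate energy estimate.** One test gives both boundedness and strong $L^p$ convergence of the gradients. This replaces Lemmas 2.6 and 2.7 of [1]. The test functions are untruncated versions of those in [1, 9].
3. **One doubling argument suffices.** We put the cutoff inside the modulus of continuity, which makes all localization errors small at once. This replaces Lemmas 3.3–3.5 and the proof of Theorem 3.1 in [1]. No preliminary Hölder estimate or bound on the Hessians is needed. The device is in the spirit of Korevaar's gradient estimate [10] and the distance weights in [11].

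We invoke no comparison principle, existence theorem or theorem on sums.

### Facts used without proof

**Alexandrov's theorem** [12, Theorem A.2]. A semiconcave or semiconvex function is locally Lipschitz and is twice differentiable (has a second-order Taylor expansion) almost everywhere. At such a point the first and second derivatives of its mollifications converge to those of the expansion, as one sees by inserting the expansion into the convolution.

**Jensen's lemma** [12, Lemma A.3, applied to $W-|\cdot-\hat z|^4$]. Let a semiconvex function $W$ have a local maximum at $\hat z$. Then there are points $z_j\to\hat z$ of twice differentiability, outside any prescribed null set, with $\nabla W(z_j)\to0$ and $\nabla^2W(z_j)\le o(1)I$.

As in [1], a bounded positive weak solution is identified with its continuous representative, which exists by [13, 14]. No estimate from those papers is used.

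## 2. The logarithm and its regularization

Put $A(\xi)=|\xi|^{p-2}\xi/(p-1)$. For $\xi\ne0$ its Jacobian $A'(\xi)$ is symmetric and positive definite. For $\kappa=\pm1$ define
$$F_\kappa(\xi,X)=\operatorname{tr}(A'(\xi)X)+\kappa|\xi|^p\quad(\xi\neq0),\qquad F_\kappa(0,X)=0 .$$
If $\varphi=e^{\kappa\psi}$ and $D\psi\neq0$, then
$$\mathcal T\varphi=\kappa(p-1)\varphi^{p-1}\big(\psi_t-F_\kappa(D\psi,D^2\psi)\big).$$
Take $\kappa=1$ if $u$ is a viscosity supersolution and $\kappa=-1$ if it is a subsolution. Then $v=\kappa\log u$ has the following property.

> $(V_\kappa)$ If $\psi$ is admissible at $z_0$ and $v-\psi$ has a local minimum there, then $\displaystyle\limsup_{z\to z_0,\ x\ne x_0}\big(\psi_t-F_\kappa(D\psi,D^2\psi)\big)\ge0$.

Fix $q=q(p)>2$ with $\beta:=(q-1)(p-1)-1>0$. Direct differentiation gives
$$|F_\kappa(D\psi,D^2\psi)|\le C|c|^{p-1}|x|^\beta+|D\psi|^p\qquad\text{for }\psi=c|x|^q. \tag{2}$$

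**Lemma.** *Let $v\in C(\Xi)$ satisfy $(V_\kappa)$ and let $U\Subset\Xi$ be open. There are semiconcave functions $w=w_\varepsilon$, converging to $v$ uniformly on $U$ as $\varepsilon\to0$, such that*
$$D^2w\le C_\varepsilon|Dw|^{\frac{q-2}{q-1}}I,\qquad w_t\ge F_\kappa(Dw,D^2w) \tag{3}$$
*at every point of $U$ where $w$ is twice differentiable.*

*Proof.* Let $S\subset\Xi$ be a compact neighbourhood of $\overline U$, and set
$$P(x,t)=\frac{|x|^q+t^2}{\varepsilon},\qquad w(z)=\min_{z^*\in S}\{v(z^*)+P(z-z^*)\}.$$
This is a minimum of functions with locally uniformly bounded second derivatives, so it is semiconcave. For $z\in U$, a minimizer $z^*$ satisfies $P(z-z^*)\le\operatorname{osc}_Sv$ and $v(z^*)\le w(z)\le v(z)$. Hence $w\to v$ uniformly on $U$, and $z^*$ is interior to $S$ for small $\varepsilon$.

Let $w$ be twice differentiable at $z$ and put $h=z-z^*$. For small $k\in\mathbb R^{N+1}$, the definition of $w$ gives
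$$w(z+k)-w(z)\le P(h+k)-P(h),\qquad w(z+k)-w(z)\le v(z^*+k)-v(z^*).$$
The first inequality yields $w_t(z)=P_t(h)$, $Dw(z)=DP(h)$ and $D^2w(z)\le D^2P(h)$. This proves the first part of (3).

Suppose $Dw(z)\ne0$. By the second inequality, the Taylor polynomial of $w$ at $z$, minus $\delta|k|^2$ and translated to $z^*$, is a test function in $(V_\kappa)$. Letting $\delta\downarrow0$ gives the second part of (3).

Suppose $Dw(z)=0$. Then the spatial part of $h$ vanishes, so $\psi=-P(z-\cdot)$ is admissible at $z^*$, where $v-\psi$ has a minimum. Now $(V_\kappa)$ and (2) give $0\le\psi_t(z^*)=P_t(h)=w_t(z)$. ∎

## 3. Viscosity implies weak

Let $u$ be a viscosity supersolution ($\kappa=1$) or subsolution ($\kappa=-1$). Apply the Lemma to $v=\kappa\log u$.

**Step 1: integration by parts.** Following [2], we show that $w=w_\varepsilon$ satisfies
$$\int\big(w_t\eta+A(Dw)\cdot D\eta-\kappa|Dw|^p\eta\big)\,dz\ge0 \tag{4}$$
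for every Lipschitz $\eta\ge0$ with compact support in $U$.

For $0<\delta<1$ let $A_\delta(\xi)=(|\xi|^2+\delta)^{(p-2)/2}\xi/(p-1)$, so that
$$0\le A_\delta'(\xi)\le C(|\xi|^2+\delta)^{(p-2)/2}I .$$
On the support of $\eta$, the mollifications of $w$ have uniformly bounded gradients, and their Hessians are uniformly bounded above. Integrating by parts for the mollifications and applying Fatou's lemma, we get
$$\int A_\delta(Dw)\cdot D\eta\ge-\int\eta\operatorname{tr}\big(A_\delta'(Dw)D^2w\big).$$
By the first part of (3), the trace is nonpositive where $Dw=0$. Since $p-2+\frac{q-2}{q-1}=\frac{\beta}{q-1}>0$, the same inequality bounds the trace from above independently of $\delta$. Fatou's lemma as $\delta\to0$, followed by the second part of (3), gives
$$\int A(Dw)\cdot D\eta\ge-\int_{\{Dw\ne0\}}\eta\operatorname{tr}\big(A'(Dw)D^2w\big)\ge\int\eta\,(\kappa|Dw|^p-w_t).$$
This is (4).

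**Step 2: the gradients converge.** Fix $0\le\zeta\in C_c^\infty(U)$. For $w=w_\varepsilon$ and $\tilde w=w_{\tilde\varepsilon}$ put
$$g=w-\tilde w,\qquad \mu=\sup_U|g|,\qquad E=1+\int\zeta^p\big(|Dw|^p+|D\tilde w|^p\big)<\infty .$$
Test (4) for $w$ with $(\mu-g)\zeta^p$, test it for $\tilde w$ with $(\mu+g)\zeta^p$, and add:
$$\begin{aligned}\int\zeta^p\big(A(Dw)-A(D\tilde w)\big)\cdot Dg\le{}&\int\zeta^p\,\partial_t\big(\mu(w+\tilde w)-\tfrac12g^2\big)\\&+2\mu\sum_{f=w,\tilde w}\int\big(|A(Df)|\,|D(\zeta^p)|+\zeta^p|Df|^p\big).\end{aligned}$$
Move $\partial_t$ onto $\zeta^p$ and use $|A(Df)|\,|D(\zeta^p)|\le C|\zeta Df|^{p-1}$. This bounds the right side by $C\mu E$, with $C$ independent of $\varepsilon$ and $\tilde\varepsilon$.

For every $\delta>0$ there is $C_\delta$ such that
$$|a-b|^p\le\delta(|a|^p+|b|^p)+C_\delta\,(A(a)-A(b))\cdot(a-b)\qquad(a,b\in\mathbb R^N).$$
Indeed, by homogeneity we may assume $|a|^p+|b|^p=1$. The last product is nonnegative, and it is bounded away from zero on the compact set where $|a-b|^p\ge\delta$.

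Hence $\int\zeta^p|Dg|^p\le(\delta+CC_\delta\mu)E$. Since $\mu\to0$ and $\delta$ is arbitrary, the functions $f_\varepsilon=\zeta Dw_\varepsilon$ satisfy
$$\|f_\varepsilon-f_{\tilde\varepsilon}\|_p\le o(1)\,\big(1+\|f_\varepsilon\|_p+\|f_{\tilde\varepsilon}\|_p\big)\qquad(\varepsilon,\tilde\varepsilon\to0).$$
Fixing one small $\tilde\varepsilon$ shows that $\|f_\varepsilon\|_p$ stays bounded. The same inequality then shows that $f_\varepsilon$ is Cauchy. Thus $Dw_\varepsilon$ converges in $L^p_{\rm loc}(U)$.

**Step 3: the limit.** The functions $u_\varepsilon=e^{\kappa w_\varepsilon}$ converge uniformly to $u$, and their gradients converge in $L^p_{\rm loc}(U)$. In particular $Du\in L^p_{\rm loc}(U)$. For $0\le\eta\in C_c^\infty(U)$, test (4) with $(p-1)u_\varepsilon^{p-1}\eta$. The terms containing $|Dw|^p$ cancel, leaving
$$\kappa\int\big(-u_\varepsilon^{p-1}\eta_t+|Du_\varepsilon|^{p-2}Du_\varepsilon\cdot D\eta\big)\ge0 .$$
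Let $\varepsilon\to0$. Since $U$ was arbitrary, $\kappa\,\mathcal Tu\ge0$ in the sense of distributions in $\Xi$. ∎

## 4. Weak implies viscosity

This is a local version of the argument in [4]. Let $u>0$ be a continuous weak supersolution. Suppose that an admissible $\varphi$ touches $u$ from below at $z_0$ and violates (1).

*We may assume that the touching is strict.* Multiplying $\varphi$ by $e^{-(t-t_0)^2}$ preserves admissibility and the violation, and confines the nearby contact points to $t=t_0$. If $z_0$ is still not an isolated contact point, choose another one, $z_1$, close to it. Then $x_1\ne x_0$, so $D\varphi(z_1)\ne0$ and $\mathcal T\varphi(z_1)<0$. Use $\varphi-|z-z_1|^4$ at $z_1$ instead. This reduction does not use the equation for $u$, so it also shows that strict and non-strict touching define the same class.

There are now $\gamma>0$ and a small cylinder $Q\Subset\Xi$ centred at $z_0$ such that $0<\varphi<u$ on $\overline Q\setminus\{z_0\}$ and $\mathcal T\varphi\le-\gamma$ in $Q\cap\{x\ne x_0\}$. The last inequality holds in all of $Q$ in the sense of distributions. To see this, integrate by parts over $\{|x-x_0|>\rho\}$ and let $\rho\to0$. The boundary term tends to zero because $|D\varphi|^{p-2}D\varphi$ is continuous; when $N=1$, the two endpoint terms cancel in the limit.

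Multiply $\varphi$ by a constant slightly larger than $1$. This preserves $\mathcal T\varphi\le-\gamma$. Put
$$g=\varphi^{p-1}-u^{p-1},\qquad G=|D\varphi|^{p-2}D\varphi-|Du|^{p-2}Du .$$
Then $g(z_0)>0$, $g<0$ near $\partial Q$, and $g_t-\operatorname{div}G\le-\gamma$ in $Q$. Moreover $Dg\in L^p(Q)$ and $G\in L^{p/(p-1)}(Q)$. Since $u$ and $\varphi$ take values in a compact subset of $(0,\infty)$,
$$\frac{G\cdot Dg}{p-1}=u^{p-2}\,G\cdot(D\varphi-Du)+(\varphi^{p-2}-u^{p-2})\,G\cdot D\varphi\ge-C|g|\,|G| .$$

Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Mollify the inequality for $g$ in space and time, and test it with $H(g_h/\delta)$, where $g_h$ is the mollification of $g$. The time term is the derivative of a compactly supported function, so it integrates to zero. Letting $h\to0$ gives
$$\gamma\int_QH(g/\delta)\le-\frac1\delta\int_QH'(g/\delta)\,G\cdot Dg\le C\int_{\{0<g<\delta\}}|G| .$$
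As $\delta\to0$, the right side tends to $0$ and the left side tends to $\gamma|\{g>0\}|>0$. This is a contradiction.

For subsolutions, reverse the perturbations of $\varphi$ and change the signs of $g$ and $G$. This completes the proof of (a). ∎

## 5. The Lipschitz estimate

Let $u$ be as in (b). By (a) we may assume that $u$ is a viscosity solution. Put $v=\log u$. Then $\operatorname{osc}v<K$, and $\kappa v$ satisfies $(V_\kappa)$ for both signs. From now on all constants, including those in $O(\cdot)$, depend only on $N$ and $p$.

Let $R=7/8$, and let $\delta\in(0,\frac14]$ be chosen below. For $(x,t)\in B_R\times(-R,0)$ define
$$d=\delta(R^2-|x|^2)(R+t),\qquad s=\frac{|x-y|}{d(x,t)},\qquad \psi(x,y,t)=\Phi(s):=3K(1-e^{-s}).$$
The quantities $d$, $|d_t|$, $|Dd|$ and $\|D^2d\|$ are at most $2\delta$. Also $d<R-|x|$, so $s\le1$ implies $y\in B_R$. On $[0,1]$ we have $K\le\Phi'\le3K$ and $\Phi''=-\Phi'$.

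**Claim.** *There is $C_0=C_0(N,p)\ge4$ such that, for $\delta=1/(C_0K)$,*
$$v(x,t)-v(y,t)\le\psi(x,y,t)\qquad\text{whenever }0<s<1 .$$

**Step 1: an interior maximum.** Suppose that the inequality fails for some $\delta\in(0,\frac14]$. Then, for some $T<0$ and $\gamma>0$, the function
$$v(x,t)-v(y,t)-\psi-\frac{\gamma}{T-t}$$
has a positive supremum on the open set
$$\Omega=\{(x,y,t):|x|<R,\ -R<t<T,\ 0<|x-y|<d(x,t)\}.$$
At each point of $\partial\Omega$ we have $t=T$, or $x=y$, or $|x-y|=d>0$. In all three cases the upper limit of the function is nonpositive, because $\psi\ge0$ and $\Phi(1)\ge K$.

Apply the Lemma to $v$ and to $-v$. We obtain a semiconcave $\underline v$ and a semiconvex $\overline v$, as close to $v$ as we wish on $\overline B_R\times[-R,T]$, such that
$$\overline v_t\le F_1(D\overline v,D^2\overline v),\qquad \underline v_t\ge F_1(D\underline v,D^2\underline v) \tag{5}$$
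at their points of twice differentiability. If they are close enough, the locally semiconvex function
$$W=\overline v(x,t)-\underline v(y,t)-\psi-\frac{\gamma}{T-t}$$
attains its maximum at a point $(x,y,t)\in\Omega$. At this point put
$$e=\frac{x-y}{|x-y|},\qquad \tilde e=e-sDd,\qquad\lambda=\frac{\Phi'(s)}d\ge1 .$$
Then
$$D_x\psi=\lambda\tilde e,\qquad D_y\psi=-\lambda e,\qquad\psi_t=-\lambda sd_t,\qquad|\tilde e-e|\le2\delta s\le\tfrac12 .$$
The factor $s$ in the last bound is what we gain by putting the cutoff inside $\Phi$.

**Step 2: using the equation.** Write $X[a]=Xa\cdot a$. For $\xi\neq0$ let
$$\sigma(\xi)=A'(\xi)^{1/2}=|\xi|^{\frac{p-2}2}\Big(\Pi+\frac{I-\Pi}{\sqrt{p-1}}\Big),\qquad\Pi=\frac{\xi\otimes\xi}{|\xi|^2}.$$
Choose an orthonormal basis $e_1=e,e_2,\dots,e_N$. For any choice of signs,
$$\operatorname{tr}(A'(\xi)X)=\sum_iX[\pm\sigma(\xi)e_i]. \tag{6}$$
Set
$$a_i=\sigma(\tilde e)e_i\quad(1\le i\le N),\qquad b_1=-\sigma(e)e_1=-e,\qquad b_i=\sigma(e)e_i\quad(i\ge2).$$

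Jensen's lemma gives points $(x_j,y_j,t_j)\to(x,y,t)$ such that $\overline v$ is twice differentiable at $(x_j,t_j)$ and $\underline v$ at $(y_j,t_j)$. At these points
$$D\overline v\to\lambda\tilde e,\qquad D\underline v\to\lambda e,\qquad\overline v_t-\underline v_t\ge\psi_t-o(1),$$
and, for all $a,b\in\mathbb R^N$,
$$D^2\overline v[a]-D^2\underline v[b]\le D^2_{x,y}\psi[(a,b)]+o(1)(|a|^2+|b|^2).$$
Subtract the inequalities (5) at these points. Expand both traces by (6), taking the minus sign only in the term $i=1$ for $\underline v$. Apply the last display to each pair of terms and let $j\to\infty$. The result is
$$-\lambda sd_t\le\lambda^{p-2}\sum_iD^2_{x,y}\psi[(a_i,b_i)]+\lambda^p(|\tilde e|^p-1). \tag{7}$$

**Step 3: computing the sum.** Put $c_i=a_i-b_i$. Since $\sigma$ is smooth away from $0$,
$$c_1=2e+O(\delta s),\qquad c_i=O(\delta s)\quad(i\ge2).$$
In particular, the component $c_i^\perp$ orthogonal to $e$ is $O(\delta s)$ for every $i$.

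Let $d$ and $s$ denote the values at the maximum point. Along the line $\tau\mapsto(x+\tau d\,a_i,\ y+\tau d\,b_i,\ t)$ we have $\psi=\Phi(s_i(\tau))$, where
$$s_i(\tau)=|se+\tau c_i|\cdot\frac{d}{d(x+\tau d\,a_i,t)} .$$
At $\tau=0$ the second factor equals $1$ and its first two derivatives are $O(\delta)$. Therefore
$$s_i'(0)=c_i\cdot e+O(\delta),\qquad s_i''(0)=\frac{|c_i^\perp|^2}{s}+O(\delta)=O(\delta).$$
Since $\Phi''=-\Phi'$,
$$\sum_iD^2_{x,y}\psi[(a_i,b_i)]=\frac{\Phi'(s)}{d^2}\sum_i\big(s_i''(0)-s_i'(0)^2\big)=\frac\lambda d\,\big(-4+O(\delta)\big).$$
Insert this in (7) and multiply by $d\lambda^{1-p}$. Using $\lambda^{2-p}\le\lambda$ and $\lambda d\le3K$, we obtain
$$4\le C\delta\,(1+\lambda d+\lambda^{2-p}d)\le C_0K\delta ,$$
where we may take $C_0\ge4$. This is false for $\delta=1/(C_0K)$, which proves the Claim.

On $B_{3/4}\times(-\frac12,0)$ we have $d\ge\delta/14$. There $v(x,t)-v(y,t)\le3Ks$: for $s<1$ this follows from the Claim, and for $s\ge1$ from $\operatorname{osc}v<K$. Hence, with $L=42C_0K^2$,
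$$|v(x,t)-v(y,t)|\le L|x-y|\qquad\big(x,y\in B_{3/4},\ -\tfrac12<t<0\big). \tag{8}$$

## 6. The estimate in time

We use a standard barrier, as in [1, Section 4], but directly as a test function. Fix $x_0\in B_{1/2}$, times $-\frac12<t_0<t_1<0$ and a sign $\kappa$. Let $\rho=(t_1-t_0)^{1/2}$ and $\gamma>0$, and put
$$\psi(x,t)=\kappa v(x_0,t_0)-L\rho\Big(1+\frac{|x-x_0|^q}{\rho^q}\Big)-\Theta(t-t_0)-\frac\gamma{t_1-t}.$$
By (2), $|F_\kappa(D\psi,D^2\psi)|\le C_1L^p/\rho$ for $|x-x_0|<\rho$. Choose $\Theta=2C_1L^p/\rho$, so that
$$\psi_t-F_\kappa(D\psi,D^2\psi)\le-\Theta/2\qquad\text{for }|x-x_0|<\rho. \tag{9}$$

Consider the cylinder $B_{1/4}(x_0)\times(t_0,t_1)$. Since $1+r^q\ge r$ for $r\ge0$, we have $\psi\le\kappa v(x_0,t_0)-L|x-x_0|$. Thus $\psi\le\kappa v$ on the bottom by (8), and on the lateral boundary because $L/4\ge K$. Also $\psi\to-\infty$ as $t\uparrow t_1$.

If $\kappa v-\psi$ were negative somewhere in the cylinder, it would have an interior minimum at some point $(\hat x,\hat t)$. There (8) gives $|D\psi|\le L$, which forces $|\hat x-x_0|<\rho$. The function $\psi$ is admissible at $(\hat x,\hat t)$, whether or not $\hat x=x_0$. So (9) would contradict $(V_\kappa)$.

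Hence $\kappa v\ge\psi$ in the cylinder. Take $x=x_0$, let $\gamma\to0$, and then let $t\uparrow t_1$. Using both signs of $\kappa$, we get
$$|v(x_0,t_1)-v(x_0,t_0)|\le L\rho+\Theta\rho^2\le CK^{2p}(t_1-t_0)^{1/2}.$$
Together with (8), this is the estimate for $\log u$ in (b). The estimate for $u$ follows from $|u(z)-u(z')|\le M|v(z)-v(z')|$, and it extends to $t=0$ by uniform continuity. The Theorem is proved. ∎
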